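\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Minimal hyperbolic germs and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taubes showed that the germs of hyperbolic $3$--manifolds along a closed minimal surface form a smooth, orientable moduli space, and that this space is Lagrangian in the product of the cotangent bundle of Teichm\"uller space with the space of $\SO_3(\C)$ representations. This article gives a short proof. One application of the maximum principle to the distance between two maps into hyperbolic space yields the smoothness, the orientation and the embedding. The Lagrangian property is an identity between two $1$--forms.
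\end{abstract}

\maketitle

\section{Introduction}

A closed minimal surface in a hyperbolic $3$--manifold carries a metric and a second fundamental form that solve the Gauss--Codazzi equations. Uhlenbeck \cite{U} began the study of the solutions, and Taubes \cite{T} assembled them into a moduli space $\Hcal$. For a surface of Euler characteristic $-\chi<0$, his theorem says that $\Hcal$ is a smooth, orientable manifold of dimension $6\chi$ with a smooth circle action, and that two natural maps place it as a Lagrangian submanifold in $T^*\Tcal\times\M$. Here $\Tcal$ is Teichm\"uller space and $\M$ is the space of conjugacy classes of $\SO_3(\C)$ representations. All of this is proved below. That includes the embedding announced in the abstract of \cite{T}, where the text establishes an immersion.

The idea is that a harmonic immersion into hyperbolic space is rigid once its holonomy and the conformal structure of its domain are fixed. An obstruction to the smoothness of $\Hcal$ would be a normal variation of the surface which, after a tangential correction, keeps the immersion harmonic to first order. So would a tangent vector to $\Hcal$ that is invisible in $\Tcal\times\M$. The maximum principle that makes $\Hcal\to\Tcal\times\M$ injective therefore excludes both, and it also trivializes the tangent bundle of $\Hcal$.

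The earlier arguments run as follows. Taubes computes the cokernel of the full linearized system, converts its elements into sections of a flat complex bundle, and shows that these vanish by a Bochner argument. He orients $\Hcal$ with the index theorem for families. Gon\c{c}alves and Uhlenbeck \cite{GU} introduce a Donaldson functional and use a Bochner formula to show that its Hessian is positive. Huang, Lucia and Tarantello \cite{HLT} complete their program of parametrizing the solutions by $T\Tcal$. Loftin and McIntosh \cite{LM}, using ideas of Alessandrini and Li, obtain this parametrization from Higgs bundles. The global parametrization goes beyond Taubes' theorem and is not reproved here. The present proof needs no Bochner formula, functional, Higgs bundle or families index, and the same lemma handles both the structure of $\Hcal$ and its embedding.

Several ingredients are borrowed. Proposition~\ref{prop:P} is a scalar form of the nondegeneracy found in \cite{GU}; only its proof is different. Tangential corrections of normal variations are used by Ejiri and Micallef \cite{EM} to compare area with energy. Lemma~\ref{lem:max} is a quantitative version of the uniqueness argument for harmonic maps \cite{H,SY}, and that uniqueness gives injectivity in \cite{LM} too. The compactness argument in Section~\ref{sec:maps} is of the kind used in \cite{D}. Section~\ref{sec:forms} recasts the symplectic computation of \cite{T} in the first order formalism of three dimensional gravity \cite{W}; see \cite{L} for an approach through renormalized volume.

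The rest of this section gives the definitions and the standard facts that are used. Section~\ref{sec:structure} shows that $\Hcal$ is a manifold, Section~\ref{sec:maps} that it embeds, and Section~\ref{sec:forms} that its image is Lagrangian. An appendix checks a classical formula.

\subsection{The space $\Hcal$}
Fix a closed, connected, oriented surface $\Sigma$ of Euler characteristic $-\chi<0$. A \emph{minimal hyperbolic germ} is a pair $(g,A)$ of a smooth metric and a smooth symmetric $2$--tensor on $\Sigma$ with
\begin{equation}\label{eq:germ}
\tr_gA=0,\qquad \dv_gA=0,\qquad K_g+\tfrac12|A|_g^2+1=0 .
\end{equation}
Here $K_g$ is the Gauss curvature. For traceless $A$, the middle condition is the Codazzi equation. The space $\Hcal$ is the quotient of the set of germs, with its $C^\infty$ topology, by the identity component $\Diff_0$ of the diffeomorphism group. The ambient curvature is normalized to be $-1$, so the pairs in \cite{T} are $(6g,\sqrt6A)$.

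Tensors are identified with endomorphisms by means of $g$. The traceless part of $s$ is $s^\circ$, rotation by a right angle is $j$, and $\Delta=\dv\operatorname{grad}$.

\subsection{Teichm\"uller space}
Let $Q(g)$ be the space of traceless, divergence free symmetric tensors. These are the real parts of the holomorphic quadratic differentials, so $Q(g)$ has dimension $3\chi$ and depends only on the conformal class. Let $\Pi$ be the $L^2(g)$--orthogonal projection onto $Q(g)$. The following facts are standard \cite{EE,Tr}.

\begin{itemize}
\item $\Tcal$ is diffeomorphic to $\R^{3\chi}$. There is a smooth family of hyperbolic metrics $h_c$, $c\in\Tcal$, such that $(c,u,\psi)\mapsto\psi^*(e^{2u}h_c)$ is a homeomorphism from $\Tcal\times C^\infty(\Sigma)\times\Diff_0$ onto the space of metrics.
\item The spaces $Q(h_c)$ form a smooth vector bundle over $\Tcal$. It is identified with $T^*\Tcal$ by letting $A\in Q(g)$ act on a variation $\delta g$ as
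\begin{equation}\label{eq:liouville}
\Lambda=\int_\Sigma\ip{A}{\delta g}\dvol_g .
\end{equation}
\item Every smooth, traceless symmetric tensor $s$ can be written as
\begin{equation}\label{eq:hodge}
s=\Pi s+(\mathcal L_Xg)^\circ
\end{equation}
for some smooth vector field $X$.
\end{itemize}
Thus each point of $\Hcal$ has a unique representative $(e^{2u}h_c,A)$, and the map to $T^*\Tcal$ sends it to $(c,A)$. The tautological $1$--form of $T^*\Tcal$ pulls back to \eqref{eq:liouville}.

\subsection{Representations in $\SO_3(\C)$}
By Bonnet's theorem, a germ is induced by a minimal immersion $F\colon\widetilde\Sigma\to\Hy$ of the universal cover. The convention is $A(Y,Z)=\ip{\nabla_YN}{dF(Z)}$, where $N$ is the positive unit normal. The immersion is equivariant for a representation $\rho\colon\pi_1\Sigma\to\Isom^+(\Hy)$, and it is unique up to isometry. Once normalized at a base point, $F$ and $\rho$ depend smoothly on the germ, since they are found by solving ordinary differential equations.

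The bundle $T\Hy\otimes\C$ has the invariant flat connection
\begin{equation}\label{eq:D}
D_Y\eta=\nabla_Y\eta-i\,Y\times\eta ,
\end{equation}
whose parallel sections identify $\Isom^+(\Hy)$ with $\SO_3(\C)$. The pull-back $F^*D$ descends to $\Sigma$ with holonomy $\rho$, and it is the flat connection used in \cite{T}; see the appendix. The map $\Hcal\to\M$ sends a germ to $[\rho]$.

Call $\rho$ \emph{good} if it fixes no point of $\partial\Hy$ and has trivial centralizer. The good representations form a smooth, open set on which conjugation acts freely and properly. The quotient $\M^*\subset\M$ is a manifold of real dimension $6\chi$, and it carries a complex symplectic form $\Omega$; see \cite{G,JM}. If two variations of a flat connection are written as cross products with vector valued $1$--forms $\theta$ and $\theta'$, then
\[
\Omega(\theta,\theta')=\int_\Sigma\langle\theta\wedge\theta'\rangle ,
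\]
where the inner product is extended complex bilinearly.

\section{The manifold structure of $\Hcal$}\label{sec:structure}

\begin{thm}\label{thm:smooth}
The space $\Hcal$ is a smooth manifold of dimension $6\chi$. It is parallelizable, and in particular orientable. Its maps to $T^*\Tcal$ and $\M$ come from smooth families of germs, and
\[
(g,A)\mapsto\bigl(g,\ \cos\vartheta\,A+\sin\vartheta\,A(j\,\cdot,\cdot)\bigr)
\]
defines a smooth action of the circle on $\Hcal$.
\end{thm}

The theorem is reduced below to a proposition, and the proposition to two lemmas. Given a germ, introduce the Jacobi operator $J$ and a finite rank perturbation of it:
\[
Jf=-\Delta f+(2-|A|^2)f,\qquad Pf=Jf+2\ip{A}{\Pi(fA)} .
\]
Fix $\alpha\in(0,1)$.

\begin{prop}\label{prop:P}
For every germ, $P\colon C^{2,\alpha}(\Sigma)\to C^{0,\alpha}(\Sigma)$ is invertible.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
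The space $\Hcal$ is the zero set of the smooth map
\begin{gather*}
\E\colon T^*\Tcal\times C^{2,\alpha}\to C^{0,\alpha},\\
\E(c,A,u)=-e^{-2u}(1+\Delta_{h_c}u)+\tfrac12e^{-4u}|A|^2_{h_c}+1 ,
\end{gather*}
which is the left side of the last equation in \eqref{eq:germ} for $g=e^{2u}h_c$. Its zeros are smooth by elliptic regularity. At a zero, keep $c$ fixed and vary $u$ by $v$ and $A$ by $p\in Q(g)$. The derivative of $\E$ is $-\Delta v-2K_gv-2|A|^2v+\ip Ap$, with all terms taken with respect to $g$. By \eqref{eq:germ} this equals
\begin{equation}\label{eq:lin}
Jv+\ip Ap=Pv+\ip{A}{p-2\Pi(vA)} .
\end{equation}
Since $P$ is invertible, this linear map is onto, and $(v,p)\mapsto p-2\Pi(vA)$ is an isomorphism from its kernel to $Q(g)$.

By the implicit function theorem, $\Hcal$ is a manifold and $\Hcal\to\Tcal$ is a submersion. The isomorphisms just found identify the vertical tangent bundle with the pull-back of $T^*\Tcal$. Hence $T\Hcal$ is isomorphic to the pull-back of $T\Tcal\oplus T^*\Tcal$, which is trivial of rank $6\chi$.

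The same argument works in $C^{k,\alpha}$ for each $k\ge2$, and uniqueness of the implicit function shows that it gives the same charts. So $\Hcal$ has its $C^\infty$ topology, and the germ depends smoothly on the point of $\Hcal$. Finally, the circle acts smoothly on $T^*\Tcal$ and leaves $\E$ invariant.
\end{proof}

To prove the proposition, fix a germ with immersion $F$ and holonomy $\rho$. An equivariant vector field along $F$ has the form $V=dF(X)+fN$, where $X$ is a vector field and $f$ is a function on $\Sigma$. For any family of immersions with initial velocity $V$, the classical formulas for the first variation of the induced metric and of the mean curvature $H=\tr A$ read
\begin{equation}\label{eq:var}
\dot g=\mathcal L_Xg+2fA,\qquad \dot H=Jf .
\end{equation}

\begin{lem}\label{lem:rigid}
Let $V=dF(X)+fN$, and set $s=\mathcal L_Xg+2fA$. If $s^\circ\in Q(g)$ and $Jf+\ip As=0$, then $V=0$.
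\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:P}]
The operator $P$ is Fredholm of index zero, and its kernel consists of smooth functions. Suppose that $Pf=0$. By \eqref{eq:hodge}, there is an $X$ for which $s=\mathcal L_Xg+2fA$ has $s^\circ=2\Pi(fA)$. Then $Jf+\ip As=Pf=0$, and Lemma~\ref{lem:rigid} gives $f=0$.
\end{proof}

Lemma~\ref{lem:rigid} is the infinitesimal case of the next estimate. For a map $F'\colon\widetilde\Sigma\to\Hy$, let $\tau(F')=\tr_g\nabla dF'$ be its tension field with respect to $g$. The map is harmonic if $\tau(F')=0$, a condition that depends only on the conformal class of $g$. Every conformal minimal immersion is harmonic.

\begin{lem}\label{lem:max}
Every smooth, $\rho$--equivariant map $F'\colon\widetilde\Sigma\to\Hy$ satisfies
\[
\max_\Sigma\ \tanh\bigl(\tfrac12\operatorname{dist}(F,F')\bigr)\le\max_\Sigma|\tau(F')| .
\]
In particular, $F$ is the only $\rho$--equivariant harmonic map.
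\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
View $\Hy$ as the hyperboloid in Minkowski space and write $\tau=\tau(F')$. Then $\Delta F=|dF|^2F$ and $\Delta F'=|dF'|^2F'+\tau$. With $r=\operatorname{dist}(F,F')$, the function $\phi=\cosh r=-\ip F{F'}$ descends to $\Sigma$, and
\[
\Delta\phi=(|dF|^2+|dF'|^2)\phi-2\ip{dF}{dF'}-\ip F\tau .
\]
Work at a maximum of $\phi$, and assume that $r>0$ there. Let $T$ and $T'$ be the unit tangents at the two ends of the geodesic from $F$ to $F'$. Then $\ip T{T'}=\phi$ and $F=\phi F'-\sinh r\,T'$. Write $dF=aT+B$ and $dF'=a'T'+B'$, where $a,a'$ are real covectors and $B,B'$ take values in the spacelike plane orthogonal to $F$ and $F'$. This gives
\[
0\ge\Delta\phi=\phi|a-a'|^2+|B-B'|^2+(\phi-1)(|B|^2+|B'|^2)+\sinh r\,\ip{T'}\tau .
\]
As $F$ is isometric, $|B|^2=2-|a|^2\ge1$. Therefore $\cosh r-1\le|\tau|\sinh r$, which is to say that $\tanh(r/2)\le|\tau|$.
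\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
For small $t$, the maps $F_t=\exp_F(tV)$ are $\rho$--equivariant immersions. Let $\nabla^t$, $A_t$ and $N_t$ be the induced connection, second fundamental form and normal. The trace of the Gauss formula is
\[
\tau(F_t)=dF_t\bigl(\tr_g(\nabla^t-\nabla^0)\bigr)-(\tr_gA_t)\,N_t .
\]
Both traces vanish at $t=0$. By \eqref{eq:var} and the formula for the Christoffel symbols, their derivatives there are
\[
\dv s-\tfrac12\operatorname{grad}\tr s=\dv s^\circ
\qquad\text{and}\qquad
\dot H+\ip As=Jf+\ip As .
\]
These vanish by hypothesis, so $\tau(F_t)=O(t^2)$. Lemma~\ref{lem:max} now gives $|tV|=\operatorname{dist}(F,F_t)=O(t^2)$, and thus $V=0$.
\end{proof}

\section{The embedding of $\Hcal$ in $T^*\Tcal\times\M$}\label{sec:maps}

\begin{thm}\label{thm:embed}
The holonomy of every germ is good, and $\Hcal\to\Tcal\times\M^*$ is a smooth embedding. Consequently, so is $\Hcal\to T^*\Tcal\times\M^*$.
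\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
There are four parts.

\smallskip
\textbf{Part 1}: \emph{The holonomy is good.} If $z\in\Isom^+(\Hy)$ commutes with $\rho$, then $z\circ F=F$ by Lemma~\ref{lem:max}. So $z$ fixes a piece of surface pointwise, and $z=1$.

Suppose that $\rho$ fixes a point at infinity, with Busemann function $\beta$. Then $d(\beta\circ F)$ descends to $\Sigma$. The Hessian of $\beta$ is the hyperbolic metric minus $d\beta^2$, and $|d\beta|=1$. Hence $\Delta(\beta\circ F)=2-|d(\beta\circ F)|^2\ge1$, which contradicts the divergence theorem on $\Sigma$.

\smallskip
\textbf{Part 2}: \emph{The map is injective.} Take two germs $(e^{2u}h_c,A)$ and $(e^{2u'}h_c,A')$ with conjugate holonomy. After an isometry, their immersions are harmonic for the same conformal structure and equivariant for the same $\rho$. They coincide by Lemma~\ref{lem:max}, and so do the germs.

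\smallskip
\textbf{Part 3}: \emph{The map is an immersion.} Take a smooth path $(e^{2u_t}h_{c_t},A_t)$ in $\Hcal$ whose initial velocity maps to zero in $T\M^*$. After composing its immersions $F_t$ with a path of isometries, one has $\dot\rho=0$. Then $V=\dot F=dF(X)+fN$ is equivariant, and $Jf=\dot H=0$ by \eqref{eq:var}. If also $\dot c=0$, then $s=\dot g=2\dot u\,g$, so that $s^\circ=0$ and $\ip As=0$. Lemma~\ref{lem:rigid} gives $V=0$, whence $\dot g=0$ and $\dot A=0$.

\smallskip
\textbf{Part 4}: \emph{The inverse is continuous.} Suppose that the images of germs $(e^{2u_n}h_{c_n},A_n)$ converge to the image of $(e^{2u}h_c,A)$. Choose the immersions $F_n$ so that $\rho_n\to\rho$. The equation $\E=0$ gives $\Delta_{h_{c_n}}u_n\ge e^{2u_n}-1$, so $u_n\le0$ by the maximum principle. Thus $F_n$ is $1$--Lipschitz for $h_{c_n}$.

Fix $x\in\widetilde\Sigma$. For each $\gamma\in\pi_1\Sigma$, the distance from $F_n(x)$ to $\rho_n(\gamma)F_n(x)$ is bounded. A limit point of $F_n(x)$ in $\partial\Hy$ would therefore be fixed by $\rho$, contrary to Part~1. So the maps $F_n$ are locally uniformly bounded, as are their derivatives.

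Elliptic estimates for $\Delta F_n=|dF_n|^2F_n$, with respect to $h_{c_n}$, then give local bounds on all derivatives. Any subsequential limit is $\rho$--equivariant and harmonic for $h_c$, so it equals $F$ by Lemma~\ref{lem:max}. Hence $F_n\to F$ smoothly on compact sets, and the germs converge.
\end{proof}

\section{The symplectic forms}\label{sec:forms}

Let $\omega_\Tcal$ be minus the differential of the tautological form on $T^*\Tcal$, and let $\omega_\M=-2\operatorname{Im}\Omega$. The forms in \cite{T} are $\sqrt6$ times these.

\begin{thm}\label{thm:lag}
The forms $\omega_\Tcal$ and $\omega_\M$ have the same pull-back to $\Hcal$. Thus $\Hcal$ is an embedded Lagrangian submanifold of $(T^*\Tcal\times\M^*,\ \omega_\Tcal\oplus-\omega_\M)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
Fix a metric $g_0$ on $\Sigma$, and let $W=(T\Sigma,g_0)\oplus\R N$ with its product connection $\nabla^W$. For any germ, the positive square root $e$ of $g_0^{-1}g$ is an isometry from $(T\Sigma,g)$ to $N^\perp\subset W$. Use it to identify $F^*T\Hy$ with $W$, so that $dF$ becomes the $N^\perp$--valued $1$--form $e$. The flat connection \eqref{eq:D} becomes
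\[
\nabla^W+(w+\nu N-ie)\times{},
\]
where $\nu$ is a real $1$--form and $w$ takes values in $N^\perp$. Since $\nabla_YN=e(AY)$, one has $w(Y)=N\times e(AY)=e(jAY)$.

Define a $1$--form on $\Hcal$ by $\lambda(\delta)=\int_\Sigma\langle w\wedge\delta e\rangle$. All variations of $e$ are orthogonal to $N$, so $\nu$ does not contribute to $\operatorname{Im}\Omega$, and
\[
\operatorname{Im}\Omega(\delta,\delta')
=-\int_\Sigma\bigl(\langle\delta w\wedge\delta'e\rangle-\langle\delta'w\wedge\delta e\rangle\bigr)
=-d\lambda(\delta,\delta') .
\]
Let $Y_1$, $Y_2=jY_1$ be a $g$--orthonormal frame. As $A$ is symmetric and traceless, $jA=-Aj$. So $w(Y_1)=-e(AY_2)$ and $w(Y_2)=e(AY_1)$. Since $g=\ip{e\,\cdot}{e\,\cdot}$, it follows that
\[
\langle w\wedge\delta e\rangle(Y_1,Y_2)=-\sum_{k=1}^2\ip{e(AY_k)}{\delta e(Y_k)}=-\tfrac12\ip A{\delta g} .
\]
Comparison with \eqref{eq:liouville} gives $2\lambda=-\Lambda$. On $\Hcal$, therefore, $\omega_\M=2\,d\lambda=-d\Lambda=\omega_\Tcal$. The submanifold from Theorem~\ref{thm:embed} is thus isotropic, and its dimension $6\chi$ is half that of the product.
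\end{proof}

The description in \cite{T} of the critical loci, and the bound there on the nullity, follow at once.

\begin{prop}\label{prop:ker}
At any point of $\Hcal$, let $K_\Tcal$ and $K_\M$ be the kernels of the differentials of the maps to $T^*\Tcal$ and $\M^*$. Both are canonically isomorphic to $\ker J$, they intersect trivially, and $\dim\ker J\le3\chi$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:ker}]
Setting $p=0$ in \eqref{eq:lin} identifies $K_\Tcal$ with $\ker J$. The intersection is trivial by Theorem~\ref{thm:embed}. The map $f\mapsto\Pi(fA)\in Q(g)$ is injective on $\ker J$ by Proposition~\ref{prop:P}, which gives the bound.

Part~3 of the proof of Theorem~\ref{thm:embed} assigns a function $f\in\ker J$ to each vector in $K_\M$. It is well defined because $\rho$ preserves no nonzero Killing field. If $f=0$, then $\dot g=\mathcal L_Xg$, so $\dot c=0$ and the vector vanishes. Thus $K_\M$ injects into $\ker J$. Because $\Hcal$ is Lagrangian, the image of its tangent space in $T\M^*$ is the symplectic orthogonal of the injected copy of $K_\Tcal$. Hence $6\chi-\dim K_\M=6\chi-\dim K_\Tcal$, and the injection is onto.
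\end{proof}

\appendix
\section{The connection in \eqref{eq:D}}

The curvature of $\Hy$ is $R(Y,Z)\eta=(Y\times Z)\times\eta$. The cross product is parallel and $\nabla$ is torsion free, so $D$ has curvature
\[
R(Y,Z)\eta-Y\times(Z\times\eta)+Z\times(Y\times\eta)=0 .
\]
The action of $\Isom^+(\Hy)$ on the parallel sections is a homomorphism to $\SO_3(\C)$, and it is faithful on the stabilizer of a point. It is an isomorphism because $\Isom^+(\Hy)$ is simple and both groups are connected of dimension six.

Along $F$, take an oriented orthonormal frame $(dF(Y_1),dF(Y_2),N)$, and let $\varepsilon$ be the area form of $g$. Then $D_a\eta$ has tangential components $\nabla_a\eta_b+(A_{ab}+i\varepsilon_{ab})\eta_3$ and normal component $\nabla_a\eta_3-(A_{ab}+i\varepsilon_{ab})\eta_b$, where $\nabla$ now denotes the connection of $g$. After the rescaling $(g,A)\mapsto(6g,\sqrt6A)$, this is the connection of \cite[Section 1.3]{T}.

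\end{document}
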